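# Optimal Fidelity–Bandwidth Trade-off of a Phononic Bus Between a Superconducting Quantum Processor and a Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how accurately a qubit can be written from a superconducting processor into a dephasing spin through a lossy phonon mode. Let $g$ be the spin-phonon coupling, $\gamma_{\rm e}$ the dephasing rate, $M$ the largest phonon number used, and $\bar T$ the mean transfer time. For every nonzero phonon loss rate, we prove that the least infidelity over all adaptive protocols approaches $\gamma_{\rm e}/(32g^2M\bar T)$ at large $\bar T$. The cooperativity therefore sets no error floor, and strong coupling is not required. We also find the exact leading error for delivery at a fixed time. For the device proposed by Neuman *et al.*, an explicit single-phonon protocol lowers the spin-phonon error from $2.5\times10^{-3}$ to at most $7.1\times10^{-5}$ at a mean rate of 1 MHz. All results are analytical, and they treat local control as ideal and instantaneous.

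## I. Introduction

Superconducting (SC) circuits provide fast logic, while color-center spins provide access to long-lived memory and optical networks. Neuman *et al.* [1] proposed joining the two through a mechanical cavity. They estimated that two consecutive swaps, from circuit to phonon and from phonon to spin, transfer a qubit with fidelity above 99% at MHz bandwidth. The second swap is the bottleneck, because the spin dephases during the slow exchange. This leaves three questions: (i) how far the error can be lowered in the same device, (ii) what this costs in bandwidth, and (iii) whether strong coupling is necessary. Here we answer them with explicit protocols and matching lower bounds.

Later work has refined the device [2], amplified the coupling parametrically [3], and reached predicted gate errors near $10^{-4}$ by decoupling quasi-static spin noise [4]. Decoupling does not remove the Markovian dephasing assumed in Ref. [1]. Heralding offers another route. Rosenfeld *et al.* [5] entangle two spins through a hot oscillator with an error scaling as $\ln C/C$ in the cooperativity $C$. Heralded spin-circuit interfaces [6,7] and weakly coupled magnon links [8] have also been proposed. Closest to our setting, Wein *et al.* [9] showed for specific optical schemes that short detection windows trade efficiency for reduced dephasing error. General bounds are known for steady-state control [10], unitary Rydberg entanglement [11], and gate speed at given drive energy [12]. To our knowledge, none of these works finds the least error at a given mean rate over all protocols.

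Our protocols use established ingredients: teleportation [13], local filtering of a weakly entangled pair [14], single-quantum heralding [15], and emission stimulated by a Fock state [16]. Our lower bounds adapt echo and speed-limit arguments [17,18] to a random stopping time. The new results are the optimal laws, with their constants, and the protocols that attain them.

Section II defines the model and Section III states the limits. Section IV constructs the protocols, and Section V evaluates them for the device of Ref. [1]. Section VI discusses the demands on the processor. The proofs are in the Appendices.

## II. Theoretical model of the transduction

We use the zero-temperature spin-phonon model of Ref. [1], with $\hbar=1$:

$$
\dot\rho=-i[H,\rho]+\gamma_{\rm p}\mathcal L_b(\rho)+\gamma_{\rm e}\mathcal L_{\sigma^\dagger\sigma}(\rho),\qquad H=g(t)\,\sigma^\dagger b+{\rm H.c.}\tag{1}
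$$

Here $b$ annihilates a phonon, $\sigma=|{\downarrow}\rangle\langle{\uparrow}|$, $|g(t)|\le g$, and $\mathcal L_c(\rho)=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The dephasing term is equivalent to $\sigma_z$ errors, which we call *flips*, arriving as a Poisson process of rate $\Gamma$. A protocol uses at most $M\ge1$ phonons, so we truncate $b$ at that level. Throughout,

$$
\Gamma=\gamma_{\rm e}/4,\qquad G=g\sqrt M\ge\|H\|.\tag{2}
$$

The circuit couples to the phonon much more strongly than the spin does, so we idealize it. A *protocol* starts at $t=0$ with the spin uncorrelated with everything else. At any time it may:

1. apply any operation or measurement to the phonon and the processor;
2. rotate the spin and change $g(t)$, depending on earlier outcomes;
3. stop, declaring the qubit delivered.

Continuous control is understood as a limit of such steps. The spin is not measured directly, and no nuclear ancilla is used before delivery.

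The stopping time $T$ may be random, with mean at most $\bar T$, and we call $1/\bar T$ the bandwidth. Let the input be half of a Bell pair with a reference qubit, and let $\Pi$ project the reference and the spin onto that Bell state. The error is

$$
\varepsilon=1-{\rm Tr}(\Pi\rho_{\rm stop}),\tag{3}
$$

averaged over *all* runs, with none discarded. The fidelity averaged over pure inputs is $1-2\varepsilon/3$ [19]. We write $\varepsilon^*(\bar T)$ for the infimum of $\varepsilon$ over protocols.

To transfer a qubit, it suffices to prepare $|\Phi\rangle=(|{\uparrow},0\rangle+|{\downarrow},1\rangle)/\sqrt2$ between the spin and a processor qubit. Teleportation through a pair of infidelity $\varepsilon$ then has error $\varepsilon$. Failed attempts never touch the data.

## III. Limits on fidelity and bandwidth

### A. Delivery at a heralded time

For any phonon loss, every protocol obeys

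$$
\varepsilon\ \ge\ \varepsilon_0\,(1-5\sqrt{\varepsilon_0})^2,\qquad \varepsilon_0=\frac{\gamma_{\rm e}}{64\,g^2M\,\bar T},\tag{4}
$$

whenever $\varepsilon_0\le1/25$. Our main result is the exact asymptotic optimum. For fixed $g$, $\gamma_{\rm e}$, $M$, and any $\gamma_{\rm p}>0$,

$$
\boxed{\ \lim_{\bar T\to\infty}\bar T\,\varepsilon^*(\bar T)=\frac{\gamma_{\rm e}}{32\,g^2M}\ }\tag{5}
$$

The loss rate affects how large $\bar T$ must be, but not the limit. For $\gamma_{\rm p}=0$, the smaller constant of Eq. (4) is attained as $\bar T\to\infty$, up to a factor $1+O(\sqrt{\gamma_{\rm e}/G})$.

The scaling has a simple origin. If the delivered entanglement is built up within a time $\tau$ before the herald, only flips in that interval matter, and $\varepsilon\sim\Gamma\tau$. The coupling generates an amplitude of at most $G\tau$ in that time, so heralds arrive at a rate of order $G^2\tau$.

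The factor of two between Eqs. (4) and (5) comes from absorption. A lossless protocol can exploit both emission and absorption by the spin. With loss, the processor cannot tell an absorbed phonon from a lost one, and only emission remains useful.

### B. Delivery at a fixed time

Suppose that $T$ is fixed in advance, at any value. With $y=\pi\gamma_{\rm e}/(32g\sqrt M)\le1/2$, the optimal error satisfies

$$
y\,(1-\sqrt{2y})^2\ \le\ \varepsilon^*_{\rm fixed}\ \le\ y+\frac{\pi\gamma_{\rm p}\sqrt M}{4g}.\tag{6}
$$

The upper bound is reached with $T=\pi/(4G)$. The two sides agree to leading order when $M\gamma_{\rm p}\ll\gamma_{\rm e}\ll G$. All the lower bounds are proved in Appendix A.

## IV. Realization of the protocols

### A. Pulsed filter

Choose a pulse length $\tau$ with $\theta=G\tau\le\pi/4$. Starting with the spin in $|{\uparrow}\rangle$, repeat the following cycle.

1. Prepare the Fock state $|M-1\rangle$.
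2. Couple for a time $\tau$. Without noise this gives $\cos\theta\,|{\uparrow},M-1\rangle-i\sin\theta\,|{\downarrow},M\rangle$.
3. Apply a measurement whose success outcome maps the phonon to a processor qubit through
$$K=\tan\theta\,|0\rangle\langle M-1|+i\,|1\rangle\langle M|.$$

Success heralds $|\Phi\rangle$. On failure, measure the phonon number and start the next cycle. Since $|M\rangle$ always passes the filter, failure leaves the spin in $|{\uparrow}\rangle$ unless a phonon was lost. No spin reset is used.

Define

$$
\mu=\gamma_{\rm p}M\tau,\qquad \delta=2(\Gamma\tau+\mu),\qquad \beta=\frac{\Gamma}{2G}\Big(\theta-\frac{\sin4\theta}{4}\Big).
$$

For $\delta<1$, Appendix B proves the nonperturbative bounds

$$
\varepsilon\le\bar\varepsilon\equiv\frac1{1-\delta}\left[\frac{(\sqrt\beta+\theta\mu/4)^2}{\sin^22\theta}+\frac{\mu\theta^2}{2\sin^2\theta}\right],\qquad
\langle T\rangle\le\frac{(1+2\bar\varepsilon)\,\tau}{2(1-\delta)\sin^2\theta}.\tag{7}
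$$

For short pulses, these reduce to

$$
\bar\varepsilon\,\bar T\simeq\frac{\gamma_{\rm e}}{24g^2M}+\frac{\gamma_{\rm p}}{4g^2}.\tag{8}
$$

At $\theta=\pi/4$ the filter succeeds with certainty in the absence of loss. A single cycle, a half swap, then gives the upper bound in Eq. (6).

### B. Continuous filter

Two changes turn Eq. (8) into Eq. (5). First, the filter runs throughout each pulse, as a monitored jump

$$
J(t)=\sqrt\kappa\,\big[\eta(t)|0\rangle\langle M-1|+i|1\rangle\langle M|\big],\qquad \eta(t)=\frac{2G}{\kappa}\big(1-e^{-\kappa t/2}\big).\tag{9}
$$

The function $\eta$ tracks the emitted amplitude, so a jump at any time heralds $|\Phi\rangle$. Second, the spin is occasionally reset through the phonon mode. This removes undetected emission events before they can cause a false herald. Appendix C shows that $\varepsilon\simeq\Gamma/\kappa$ and $\bar T\simeq\kappa/(8G^2)$, whose product is Eq. (5).

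### C. Verification in a lossless cavity

For $\gamma_{\rm p}=0$, it is better to prepare a Bell pair first and then test it weakly. The pair $(|{\uparrow},M-1\rangle+|{\downarrow},M\rangle)/\sqrt2$ is an eigenstate of $H$, and a flip reverses its eigenvalue. Appendix D converts this eigenvalue into a drive on a monitored ancilla, which vanishes for the flipped pair. The heralding rate doubles at equal error, attaining Eq. (4).

## V. Analysis of SC-spin state transfer

We take the values of Ref. [1]: $g/2\pi=1$ MHz, $\gamma_{\rm e}/2\pi=10$ kHz, and $\gamma_{\rm p}/2\pi=100$ Hz. That work uses a square-root fidelity for a particular input, so we first express its phonon-spin swap in terms of Eq. (3).

To first order, dephasing contributes $\gamma_{\rm e}\int P(1-P)\,dt$, where $P$ is the excited-spin population along the ideal evolution. For half of a Bell pair, $P=\frac12\sin^2\vartheta$, where the pulse area $\vartheta$ grows from $0$ to $\pi/2$ at a rate of at most $g$. The best pulse is therefore rectangular, and

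$$
\varepsilon_{\rm swap}=\frac{5\pi\gamma_{\rm e}}{64g}\approx2.5\times10^{-3}.\tag{10}
$$

Table I compares this with our bounds.

**Table I.** Error of the spin-phonon link. Errors of circuit operations are excluded from every row.

| Protocol | $M$ | $\theta$ | Time | Error | Lower bound |
|---|---|---|---|---|---|
| Swap [1] | 1 | – | 250 ns, fixed | $2.5\times10^{-3}$ | $8.9\times10^{-4}$ |
| Half swap | 1 | $\pi/4$ | 125 ns, fixed | $\le1.1\times10^{-3}$ | $8.9\times10^{-4}$ |
| Half swap | 10 | $\pi/4$ | 40 ns, fixed | $\le5.6\times10^{-4}$ | $2.9\times10^{-4}$ |
| Pulsed filter | 1 | 0.33 | $\le251$ ns, mean | $\le3.1\times10^{-4}$ | $8.9\times10^{-5}$ |
| Pulsed filter | 10 | 0.101 | $\le251$ ns, mean | $\le4.3\times10^{-5}$ | $9.5\times10^{-6}$ |
| Pulsed filter | 1 | 0.08 | $\le1\ \mu$s, mean | $\le7.1\times10^{-5}$ | $2.3\times10^{-5}$ |
| Pulsed filter | 10 | 0.0252 | $\le1\ \mu$s, mean | $\le1.1\times10^{-5}$ | $2.4\times10^{-6}$ |

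At the speed of the fastest swap, the pulsed filter lowers the error about 8-fold with one phonon and 57-fold with ten. At 1 MHz, the link fidelity exceeds 99.99% with one phonon. Every filter entry is within a factor of five of the lower bound.

The protocol also works without strong coupling. Take $g/2\pi=\gamma_{\rm p}/2\pi=100$ kHz with the same $\gamma_{\rm e}$, so that $C=g^2/(\gamma_{\rm e}\gamma_{\rm p})=10$. With $M=1$ and $\theta=0.008$, Eq. (7) gives $\varepsilon\le4.2\times10^{-3}$ in a mean time of at most $102\ \mu$s.

## VI. Interfacing with the processor

The pulsed filter can be built from the tunable coupler of Ref. [1]. With the spin decoupled, let an excited SC qubit exchange with the phonon for a pulse area $\vartheta$ satisfying

$$\sin(\sqrt M\,\vartheta)=\tan\theta\,\cos(\sqrt{M+1}\,\vartheta).$$

Finding $M$ phonons afterwards applies $-i\cos(\sqrt{M+1}\,\vartheta)\,K$, which approaches $K$ up to a phase for small $\theta$. This version briefly uses level $M+1$. Finding that level shows that the spin is in $|{\downarrow}\rangle$, and a $\pi$ pulse restores it.

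Real control adds errors that our bounds omit. A first-order estimate, which we do not claim as a bound, is

$$
\varepsilon_{\rm tot}\approx\varepsilon+\varepsilon_{\rm c}+\Gamma t_{\rm d}+p_{\rm f}/p+\gamma_{\rm w}\bar T+n_{\rm th}\gamma_{\rm p}M\bar T.\tag{11}
$$

Here $\varepsilon_{\rm c}$ is the error of the circuit gates and Bell measurement, and $t_{\rm d}$ is the control time per cycle. The true and false herald probabilities per cycle are $p$ and $p_{\rm f}$. The waiting data qubit has error rate $\gamma_{\rm w}$, and $n_{\rm th}$ is the thermal phonon occupation.

These terms matter in practice. The 1 MHz single-phonon protocol has $\tau=13$ ns, which is shorter than typical SC readout times. A control time of 10 ns adds $1.6\times10^{-4}$ and lengthens $\bar T$ by a factor $1+t_{\rm d}/\tau$. The data must also be protected while it waits, or generated at the herald. Storing it in a second cavity of the same quality gives $\gamma_{\rm w}=\gamma_{\rm p}/2$ and raises both single-phonon filter entries to about $3.9\times10^{-4}$. The fixed-time half swap needs no repetition and has no random waiting time.

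## VII. Conclusions and Outlook

The asymptotic performance of a phononic bus is governed by the product of error and mean transfer time. Its least value is $\gamma_{\rm e}/(32g^2M)$ for any nonzero phonon loss. Heralding the delivery time thus makes the error arbitrarily small at any cooperativity. At a fixed delivery time and weak loss, the optimum is $\pi\gamma_{\rm e}/(32g\sqrt M)$, which is $2.5\sqrt M$ times below the error of the best direct swap.

We have not determined the exact optimum at finite $\bar T$, where Eqs. (4) and (7) leave a gap. The effects of finite control speed and temperature on the optimum also remain open. A nuclear ancilla used during the transfer lies outside our bounds and may surpass them.

## Appendix A: Lower bounds

### 1. Decomposition by the last flip

We count the reference qubit as part of the processor, which can only lower the optimum. We purify the protocol by storing all Kraus labels, loss times, and flip times in a record. Let $\psi(u)$ be the vector describing runs that have not stopped by time $u$. Then $S(u)=\|\psi(u)\|^2$ satisfies $\int_0^\infty S\,du\le\bar T$.

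We extend the protocol to $u<0$ with $H=0$ and the spin in $|{\downarrow}\rangle$. Flips then have no effect, and a rotation at $t=0$ prepares the initial spin state. Every run now has a last flip, which occurs a time $D$ before it stops.

Let $U(t,v)$ propagate a vector from time $v$ to a stop at time $t$ with no flip in between. It includes the factor $e^{-\Gamma(t-v)/2}$ and obeys $\sum_t\|U(t,v)\xi\|^2\le\|\xi\|^2$. Define

$$
\phi_u(t)=U(t,u)\psi(u),\qquad \chi_u(t)=U(t,u)\sigma_z\psi(u).
$$

Then $\|\phi_u(t)\|^2=\Pr(T=t,\ D>t-u)$. Likewise, $\Gamma\|\chi_u(t)\|^2du$ is the probability of a last flip in $du$ followed by a stop at $t$.

For such families we use the norm $\|x\|^2=\int du\sum_{t>u}\|x_u(t)\|^2$. Put $\bar\Pi=1-\Pi$ and $w=e^{-a(t-u)}$, with $a>0$ chosen below. The probabilistic interpretations give

$$
\Gamma\|\bar\Pi\chi\|^2=\varepsilon,\qquad \Gamma\|\sqrt w\chi\|^2=\mathbb E\,e^{-aD},\qquad \|\sqrt w\phi\|^2=\frac{1-\mathbb E\,e^{-aD}}{a},\tag{A1}
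$$

$$
\|w\phi\|^2\le\frac1{2a},\qquad \|\sqrt w\,\bar\Pi\phi\|^2\le\frac{\varepsilon}{a}.\tag{A2}
$$

Let $\Sigma=\Sigma_u(v)$ be $\sigma_z$ conjugated by the spin rotations applied between $u$ and $v$. For each record it is a traceless Hermitian unitary on the spin, so $\Pi\Sigma\Pi=0$. It commutes with phonon loss and with all circuit operations. Only $H$ can therefore separate $\chi$ from $\Sigma\phi$, and Duhamel's formula gives

$$
\Delta_u(t)\equiv\chi_u(t)-\Sigma\phi_u(t)=-i\int_u^t dv\;U(t,v)\,[H,\Sigma]\,\psi_u(v).\tag{A3}
$$

Here $\psi_u(v)$ is the part of $\psi(v)$ with no flip in $(u,v)$. The source $[H,\Sigma]\psi_u(v)$ vanishes for $v<0$ and otherwise has norm at most $2G\sqrt{S(v)}$.

We need two estimates. First, the triangle inequality gives

$$\Big(\sum_t w\|\Delta_u(t)\|^2\Big)^{1/2}\le 2G\int_{v>\max(u,0)}dv\,e^{-a(v-u)/2}\sqrt{S(v)}.$$

Young's convolution inequality then yields $\|\sqrt w\Delta\|\le4G\sqrt{\bar T}/a$, and hence

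$$
\|\sqrt w\chi\|\le c/\sqrt a,\qquad c=1+4G\sqrt{\bar T/a}.\tag{A4}
$$

Second, let $x_{uv}(t)$ and $\xi_{uv}(t)$ be vectors defined for $u<v<t$. Suppose that $\|x_{uv}(t)\|^2\le\nu(t)$, with $\sum_t\nu(t)\le n$. Suppose also that $\sum_te^{-ra(t-v)}\|\xi_{uv}(t)\|^2\le B(v)$, where $r=0$ or $1$. Then

$$
a\left|\int du\int dv\sum_t w\,\langle x_{uv}(t)|\xi_{uv}(t)\rangle\right|\le\left[\frac{n\int B\,dv}{(2-r)\,a}\right]^{1/2}.\tag{A5}
$$

To prove this, write $w=e^{-a(v-u)}e^{-a(t-v)}$ and apply Cauchy–Schwarz in $t$. The $u$ integral gives $1/a$. Finally apply Cauchy–Schwarz in $v$, using $\int dv\sum_{t>v}e^{-(2-r)a(t-v)}\nu(t)\le n/[(2-r)a]$.

### 2. Proof of Eq. (4)

Let $\Omega=a|\langle w\Sigma\phi|\Delta\rangle|$. By Eqs. (A1) and (A4),

$$
a|\langle w\Sigma\phi|\chi\rangle|\ge1-c^2\Gamma/a-\Omega.
$$

For an upper bound, split $\chi=\bar\Pi\chi+\Pi\chi$ and use $\Pi\Sigma\phi=\Pi\Sigma\bar\Pi\phi$:

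$$
|\langle w\Sigma\phi|\chi\rangle|\le\|w\phi\|\,\|\bar\Pi\chi\|+\|\sqrt w\,\bar\Pi\phi\|\,\|\sqrt w\chi\|\le\sqrt{\frac{\varepsilon}{2a\Gamma}}+\frac{c\sqrt\varepsilon}{a}.
$$

With $\varepsilon_a=\Gamma/(2a)$, these combine into

$$
\sqrt{\varepsilon/\varepsilon_a}\,\big(1+2c\sqrt{\varepsilon_a}\big)\ \ge\ 2(1-\Omega)-4c^2\varepsilon_a.\tag{A6}
$$

Apply Eq. (A5) to Eq. (A3) with $n=1$, $r=0$, and $B=4G^2S$. This gives $\Omega\le\sqrt{2G^2\bar T/a}$.

Now choose $a=8G^2\bar T$. Then $\Omega\le1/2$, $c=1+\sqrt2$, and $\varepsilon_a=\varepsilon_0$. Equation (A6) becomes $\sqrt{\varepsilon/\varepsilon_0}\ge1-2c\sqrt{\varepsilon_0}$. Since $2c<5$, Eq. (4) follows.

### 3. Lower bound in Eq. (5)

Choose instead $a=4G^2\bar T$, so that $c=3$ and $\varepsilon_a=\gamma_{\rm e}/(32g^2M\bar T)$. We may assume $\varepsilon\le\varepsilon_a$. By Eq. (A6), it suffices to show that $\Omega\le\frac12+o(1)$ as $\bar T\to\infty$.

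Write

$$
[H,\Sigma]=g(v)\,A_+b+g(v)^*A_-b^\dagger,\qquad A_+=[\sigma^\dagger,\Sigma],\quad A_-=[\sigma,\Sigma].
$$

For $\Sigma=\mathbf m\cdot\boldsymbol\sigma$ with $|\mathbf m|=1$,

$$
\|A_\pm\|\le2,\qquad {\rm Tr}\,A_\pm^\dagger A_\pm=2+2m_z^2\le4,\qquad {\rm Tr}\,\Sigma A_\pm=0.\tag{A7}
$$

We divide $\Omega$ into four contributions and bound each with Eq. (A5).

*(i) Imperfect pairs.* Replacing $\phi$ by $\Pi\phi$ leaves a remainder with $n=\varepsilon$, $r=0$, and $B=4G^2S$. It contributes at most $\sqrt{\varepsilon/2}$.

*(ii) Moving $A_\pm$ to the stopping time.* Replace $U(t,v)A_\pm$ by $\tilde A_\pm U(t,v)$, where the tilde denotes conjugation by the later spin rotations. Equation (A3) holds with $A_\pm$ in place of $\Sigma$, and $\|[H,\tilde A_\pm]\|\le4G$. The vectors $g(v)b\psi_u$ and $g(v)^*b^\dagger\psi_u$ have norm at most $G\sqrt S$.

With the weight $r=1$, each of the two remainders therefore has norm at most $4G\cdot(2/a)\cdot G\sqrt S$. Taking $n=1$ and $\sqrt B=16G^2\sqrt S/a$ gives a contribution of at most $8G/a$.

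*(iii) Emission.* In $\Pi\phi$ the spin is maximally mixed for every record. Equation (A7) thus gives $\|\tilde A_\pm^\dagger\Sigma\Pi\phi_u(t)\|^2\le2\|\phi_u(t)\|^2$. For the $b^\dagger$ term we take $n=2$, $r=0$, and $B=G^2S$. It contributes at most $\sqrt{G^2\bar T/a}=1/2$.

*(iv) Absorption.* Since ${\rm Tr}\,\tilde A_+^\dagger\Sigma=0$, the vector $\tilde A_+^\dagger\Sigma\Pi\phi$ lies in the range of $\bar\Pi$. For the $b$ term we may therefore take $n=2$, $r=1$, and

$$
B(v)=g^2\sum_te^{-a(t-v)}\|\bar\Pi\,U(t,v)\,b\,\psi(v)\|^2\qquad(v>0).
$$

The vector $\sqrt{\gamma_{\rm p}}\,b\,\psi(v)$ is the actual amplitude for losing a phonon at time $v$. We split its continuation according to whether another loss follows.

Runs with no further loss describe disjoint error events, labeled by the last loss time. They contribute at most $g^2\varepsilon/\gamma_{\rm p}$ to $\int B\,dv$. A further loss occurs at a rate of at most $\gamma_{\rm p}M$, so its weighted probability is at most $\gamma_{\rm p}M/a$. Since $\|b\psi\|^2\le MS$, these runs contribute at most $g^2\gamma_{\rm p}M^2\bar T/a$.

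Adding the four contributions gives

$$
\Omega\le\frac12+\sqrt{\frac\varepsilon2}+\frac{8G}{a}+\left[\frac{\varepsilon}{2\gamma_{\rm p}M\bar T}+\frac{\gamma_{\rm p}M}{2a}\right]^{1/2}.\tag{A8}
$$

For fixed $\gamma_{\rm p}>0$, the right side tends to $1/2$, as required.

### 4. Lower bound in Eq. (6)

Let $T$ be fixed and put $s=T-u$. Both $\chi_u$ and $\Sigma\phi_u$ have norm $e^{-\Gamma s/2}$. They start from the same vector and evolve under $H$ and $\Sigma H\Sigma$, respectively, while all other steps act on them identically. The angle between them grows at a rate of at most $\|H-\Sigma H\Sigma\|\le2G$. For $s\le\pi/(4G)$, therefore,

$$
e^{-\Gamma s}\cos2Gs\le|\langle\Sigma\phi_u|\chi_u\rangle|\le e^{-\Gamma s/2}\big(\|\bar\Pi\chi_u\|+\sqrt\varepsilon\big).
$$

Multiply by $e^{\Gamma s/2}$ and take the $L^2$ norm on $[0,\pi/(4G)]$ with measure $\Gamma\,ds$, whose total mass is $2y$. Equation (A1) gives $e^{-y}\sqrt y\le\sqrt\varepsilon\,(1+\sqrt{2y})$. The claim follows from $e^{-y}\ge1-2y$.

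## Appendix B: Error and duration of the pulsed filter

Consider a cycle that starts in $|{\uparrow},M-1\rangle$.

**Cycles without loss.** The unnormalized state is

$$e^{-\gamma_{\rm p}(M-1)t/2}\big(d_\uparrow|{\uparrow},M-1\rangle-id_\downarrow|{\downarrow},M\rangle\big),$$

where

$$
\dot d_\uparrow=-Gd_\downarrow,\qquad \dot d_\downarrow=Gd_\uparrow-\tfrac12\gamma_{\rm p}d_\downarrow.\tag{B1}
$$

Each flip reverses the sign of $d_\downarrow$. Without the damping term, the final vector is $(\cos\Theta,\sin\Theta)$. Here $\Theta=G\int_0^\tau z(t)\,dt$, and $z(t)=\pm1$ is the parity of the number of flips after $t$. The undamped solution has $|d_\downarrow|\le Gt$, so Duhamel's formula bounds the change due to damping by $\gamma_{\rm p}G\tau^2/4\le\theta\mu/4$.

After the filter, the amplitudes of $|\Phi\rangle$ and of its phase-flipped partner are, up to the common decay factor,

$$
\frac{d_\uparrow\tan\theta\pm d_\downarrow}{\sqrt2}=\frac{\sin(\theta\pm\Theta)+r_\pm}{\sqrt2\cos\theta},\qquad|r_\pm|\le\frac{\theta\mu}{4}.\tag{B2}
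$$

If the last flip occurs at $t_\ell$, then $0\le\theta-\Theta\le2Gt_\ell\le\pi/2$. The probability density of $t_\ell$ is at most $\Gamma$, so

$$\mathbb E\sin^2(\theta-\Theta)\le\Gamma\int_0^\tau\sin^2(2Gt)\,dt=\beta.$$

Minkowski's inequality bounds the probability of a wrong pair. Keeping only histories without flips bounds the probability of a correct one:

$$
p_{\rm bad}\le\frac{(\sqrt\beta+\theta\mu/4)^2}{2\cos^2\theta},\qquad
p_{\rm good}\ge e^{-\Gamma\tau-\mu}\,\frac{(\sin2\theta-\theta\mu/4)^2}{2\cos^2\theta}\ge p_0.\tag{B3}
$$

Here $p_0=2(1-\delta)\sin^2\theta$, and the last step uses $\theta/\sin2\theta\le\pi/4$.

**Cycles with loss.** After a loss, at most $M-1$ excitations remain. If the spin ends in $|{\uparrow}\rangle$, the phonon number is below $M-1$, so there is no herald and no harm. We call the other case, a loss with final spin $|{\downarrow}\rangle$, a *fault*.

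Let $W$ and $W_0$ be the purified evolutions with and without $H$. Since $W_0$ preserves $|{\uparrow}\rangle$, the fault amplitude is a component of

$$-i\int_0^\tau W(\tau,v)\,H\,W_0(v,0)\,|{\uparrow},M-1\rangle\,dv.$$

The part of the integrand that records a loss has squared norm at most $G^2\gamma_{\rm p}M[v+(\tau-v)]=G^2\mu$. Hence

$$
p_{\rm fault}\le\mu\theta^2.\tag{B4}
$$

**Repetition.** The expected number of cycles until the first herald or fault is at most $1/p_0$. Counting every fault as an error gives $\varepsilon\le(p_{\rm bad}+p_{\rm fault})/p_0\le\bar\varepsilon$.

It remains to bound the time spent after a fault. Given the full record, each cycle starts in a $\sigma_z$ eigenstate. Since $\frac12\|\mathcal L_c(\rho)\|_1\le\|c\|^2$, noise changes any probability within one cycle by at most $\Gamma\tau+\mu$. A cycle starting in $|{\downarrow}\rangle$ thus heralds with probability at least

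$$\tan^2\theta\,(\cos^2\theta-\Gamma\tau-\mu)\ge p_0/2.$$

A fault occurs with probability at most $\bar\varepsilon$ and adds at most $2/p_0$ cycles on average. This proves Eq. (7).

For a single cycle at $\theta=\pi/4$, the error without loss is at most $\beta=y$, and loss adds at most $\mu$. This is the upper bound in Eq. (6).

## Appendix C: Optimality of the continuous filter

Fix $L=\kappa\tau>4$ and let $\tau\to0$, measuring time in units of $1/G$. Implied constants may depend on $L$, $M$, and the noise rates.

Each cycle starts with $M-1$ phonons and runs the jump (9) together with the coupling for a time $\tau$. If no jump occurs, we measure the phonon number and apply a spin $\pi$ pulse if the result is $M$. Without loss, this returns the spin to $|{\uparrow}\rangle$.

**One cycle.** The filter adds damping terms $-\kappa\eta^2d_\uparrow/2$ and $-\kappa d_\downarrow/2$ to Eq. (B1). Since $\eta$ and $d_\downarrow$ are $O(\tau)$, we have, uniformly over flip histories,

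$$
d_\uparrow=1+O(\tau^2),\qquad d_\downarrow(t)=G\int_0^te^{-\kappa(t-v)/2}z(v)\,dv+O(\tau^2).
$$

Here $z(v)$ is the parity of the flips in $(v,t)$. A jump at time $t$ yields the wrong Bell state with amplitude $\sqrt{\kappa/2}\,(\eta d_\uparrow-d_\downarrow)$.

Without flips, $\eta d_\uparrow-d_\downarrow=O(\tau^2)$. With one flip at $u<t$, it equals $2\eta(u)e^{-\kappa(t-u)/2}+O(\tau^2)$. Two or more flips have probability $O(\tau^2)$. Integrating over $t$ and $u$ gives the probabilities of a wrong pair and of any herald:

$$
p_{\rm bad}\le2\Gamma\int_0^\tau\eta^2dt+O(\tau^4),\qquad p=2\kappa\int_0^\tau\eta^2dt+O(\tau^3).\tag{C1}
$$

Moreover, $2\kappa\int_0^\tau\eta^2dt\ge(8G^2\tau/\kappa)(1-4/L)$, so $p$ is of order $\tau^2$.

The argument for Eq. (B4) still applies, so a fault has probability $O(\tau^3)$ per cycle. After a loss, a herald requires a fault and a jump from level $M-1$, which together have probability $O(\tau^5)$. A cycle starting in any spin state heralds with probability $O(\tau^2)$.

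**Reset.** Empty the cavity, couple for a short fixed time, and discard the phonon. The state $|{\downarrow},0\rangle$ is stationary, so this multiplies the excited-spin population by a fixed factor below one. Repeating it $O(\log(1/\tau))$ times and applying a $\pi$ pulse prepares $|{\uparrow}\rangle$ to within trace distance $\tau^2$.

**Blocks.** Perform one reset before each block of $N=\lceil\tau^{-3/2}\rceil$ cycles. A block lasts $N\tau\,[1+o(1)]$, including its reset. Regardless of earlier events, it heralds with probability $Np\,[1+o(1)]$, which is of order $\tau^{1/2}$.

The probability of a fault followed by a herald in the same block is $O(N\tau^3)\,O(N\tau^2)=O(\tau^2)$. Imperfect resets and heralds within lossy cycles also contribute $O(\tau^2)$. These terms are negligible next to $2N\Gamma\int\eta^2dt$, which is of order $\tau^{3/2}$. Therefore

$$
\varepsilon\le\frac{\Gamma}{\kappa}\,[1+o(1)],\qquad \langle T\rangle\le\frac{\kappa\,[1+o(1)]}{8G^2(1-4/L)}.\tag{C2}
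$$

Varying $\kappa$ covers all large $\bar T$. Taking $L\to\infty$ afterwards gives $\limsup\bar T\varepsilon^*\le\Gamma/(8G^2)$. Together with Appendix A 3, this proves Eq. (5).

## Appendix D: Optimal protocol without phonon loss

For $\gamma_{\rm p}=0$, the state stays in the span of $|\pm\rangle=(|{\uparrow},M-1\rangle\pm|{\downarrow},M\rangle)/\sqrt2$. There $H=GX$, with $X|\pm\rangle=\pm|\pm\rangle$, and flips exchange $|+\rangle$ and $|-\rangle$.

Each attempt starts with a half swap and a phonon phase shift, which prepare $|+\rangle$ with probability at least $1-y$. Add a processor ancilla in its ground state, with Pauli operator $Y$. Phonon parity reverses the sign of $H$. Conjugating by parity controlled on $Y$ therefore turns $H$ into $GX\otimes Y$ and leaves the flips unchanged.

In this frame, add the local drive $GY$ and monitor decay of the ancilla at rate $\kappa$. The Hamiltonian is now $G(1+X)\otimes Y$. On a decay event, undo the conjugation, map the two phonon levels to a processor qubit, and stop. If no decay occurs within a time $t_c$, measure the phonon number. This identifies the spin state, so the attempt can be restarted exactly.

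Let $q_\pm(t)$ be the probability that $X=\pm1$, the ancilla is excited, and no decay has occurred. The $X=-1$ sector is undriven, so

$$
\dot q_-=\Gamma q_+-(\Gamma+\kappa)q_-,\qquad q_-(0)=0.
$$

Integration gives $\int q_-\,dt\le(\Gamma/\kappa)\int q_+\,dt$. Correct and wrong heralds occur at rates $\kappa q_+$ and $\kappa q_-$, so $\varepsilon\le\Gamma/\kappa$.

As $\kappa\to\infty$ at fixed $t_c$, the $X=+1$ sector heralds at the rate $4(2G)^2/\kappa$ to leading order. An attempt lasts at most $t_c+\pi/(4G)$ and succeeds with probability at least

$$(16G^2t_c/\kappa)\,(1-y-\Gamma t_c)\,[1-o(1)].$$

Choosing $t_c=(\Gamma G)^{-1/2}$ gives, for $\Gamma\ll G$,

$$
\limsup_{\bar T\to\infty}\bar T\varepsilon^*(\bar T)\le\frac{\gamma_{\rm e}}{64g^2M}\Big[1+O\big(\sqrt{\gamma_{\rm e}/G}\big)\Big].
$$

The constant in Eq. (4) therefore cannot be improved uniformly in $\gamma_{\rm p}$.
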